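\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\dashra}{\dashrightarrow}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Izh}{\dim_{\mathrm{Izh}}}

\begin{document}

\title[Quasilinear hypersurfaces]
{Regular points and birational classification for quasilinear hypersurfaces in all positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E05, 14J70, 14G17, 11E76}

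\begin{abstract}
We show that an anisotropic Fermat hypersurface of degree $p$ in characteristic $p$
has a point in its regular locus over every field where it has a point at all.
From this we deduce the Karpenko--Merkurjev Theorem and solve the Zariski problem for such hypersurfaces.
This extends results of Totaro and Scully from the primes $p\leq 3$ to all primes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a field of characteristic $p>0$. A hypersurface $X\subset\PP^n$, $n\geq 1$
is called \emph{quasilinear} if it is given by an equation
$$
a_0T_0^p+a_1T_1^p+\ldots+a_nT_n^p=0,
$$
and \emph{anisotropic} if it has no rational point. An anisotropic quasilinear hypersurface
is integral and nowhere smooth. Over each field extension $F\subset L$ the solutions of the equation form a vector space,
whose dimension we denote by $i(X,L)$. The function field yields the \emph{first isotropy index}
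and the \emph{Izhboldin dimension}
$$
i_1(X)=i(X,F(X))\quad\text{and}\quad \Izh(X)=\dim(X)-i_1(X)+1.
$$

The theory of these hypersurfaces was developed by Hoffmann \cite{Hoffmann}, and is modeled on the theory of quadrics.
For anisotropic quadrics in characteristic different from two, where $i_1$ is the first Witt index,
Karpenko and Merkurjev \cite{KM} proved the first of the following two statements.
Whether the second holds is the \emph{quadratic Zariski problem}, compare \cite{Ohm}.
\begin{enumerate}
\item If there is a rational map $X\dashra Y$, then $\Izh(X)\leq\Izh(Y)$, with equality
if and only if there is also a rational map $Y\dashra X$.
\item If there are rational maps in both directions and $\dim(X)=\dim(Y)$, then $X$ and $Y$ are birational.
\end{enumerate}
Here rational maps are not required to be dominant.
Totaro \cite{Totaro} established both statements for quasilinear quadrics, that is, for $p=2$.
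Scully \cite{Scully 2013} took up the case of arbitrary primes. He obtained the weaker inequality $\Izh(X)\leq\dim(Y)$,
and showed that $X$ is ruled if $i_1(X)>1$. For the two statements above he met an obstacle that he
could remove only for quadrics and cubics, see \cite{Scully 2013}, Section 4. To our knowledge,
both have since remained open for every $p\geq 5$.

The obstacle comes from singularities. The scheme $Y$ is regular only if the ratios of its coefficients
to a fixed one are $p$-independent (\cite{Schroeer}, Theorem 3.3). In general a rational map $X\dashra Y$
may land in the singular locus, and then there is no evident way to compose it with a further rational map.
In particular, it was not known whether the existence of rational maps is a transitive relation.
Our first result removes this obstacle for all primes:

\begin{maintheorem}
{\rm (see Thm.\ \ref{regular points})}
For each anisotropic quasilinear hypersurface $X$ and each field extension $F\subset L$, the following are equivalent:
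\begin{enumerate}
\item The scheme $X$ has an $L$-valued point.
\item The regular locus $\Reg(X)$ has an $L$-valued point.
\item There is an $F$-place from $F(X)$ to $L$.
\item We have $i(X,L)\geq i_1(X)$.
\item Every proper $F$-scheme with an $F(X)$-valued point has an $L$-valued point.
\end{enumerate}
\end{maintheorem}

Thus $F(X)$ is a \emph{generic zero field} in the sense of Knebusch \cite{Knebusch}.
The proof detects regularity by the absolute K\"ahler differentials $da_i\in\Omega^1_F$,
and shows that over a simple inseparable extension a solution of least degree is always regular.

Call a linear section $X_0\subset X$ of dimension $\Izh(X)$ a \emph{minimal section}.
Our second result says that the existence of a rational map always comes from a birational embedding between minimal sections.
It contains both statements (i) and (ii) above:

\begin{maintheorem}
{\rm (see Thm.\ \ref{embedding} and \ref{classification})}
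Let $X$ and $Y$ be anisotropic quasilinear hypersurfaces in arbitrary characteristic $p>0$,
with minimal sections $X_0$ and $Y_0$.
\begin{enumerate}
\item There is a rational map $X\dashra Y$ if and only if $X_0$ is birational to an integral closed subscheme of $Y_0$.
\item In this case $\Izh(X)\leq\Izh(Y)$, and equality holds if and only if there is a rational map $Y\dashra X$.
\item The schemes $X$ and $Y$ are stably birational if and only if there are rational maps in both directions.
\item They are birational if and only if in addition $\dim(X)=\dim(Y)$.
\end{enumerate}
\end{maintheorem}

The arguments are uniform in $p$ and do not rely on the earlier results on quasilinear forms.
They say nothing about the Zariski problem for smooth quadrics.

\medskip
We proceed as follows:
Section \ref{Generalities} collects what we need about solution spaces, function fields and regularity.
In Section \ref{Regular points} we construct regular points and prove the first theorem.
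Section \ref{Derivatives} computes the derivative of a rational map between two quasilinear hypersurfaces.
This leads in Section \ref{Classification} to the birational classification, and to some further consequences.

\section{Generalities}
\label{Generalities}

In this section we fix notation and review some standard facts.
Throughout, $F$ is a field of characteristic $p>0$, and $\Omega^1_F$ is its vector space of absolute K\"ahler differentials.
Recall that $da=0$ holds precisely for $a\in F^p$. Let $n\geq 1$, and let $X\subset\PP^n$ be the hypersurface given by a form
$$
\varphi=a_0T_0^p+\ldots+a_nT_n^p
$$
whose coefficients are linearly independent over $F^p$. The latter means that $X$ is anisotropic.
Since $\varphi$ is additive, it is diagonal in every basis. Hence the intersection of $X$ with a linear subspace of positive dimension
is again an anisotropic quasilinear hypersurface.

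Set $\alpha_i=a_i^{1/p}$. For each field extension $F\subset L$ we have the $L$-linear map
$$
\lambda_X:L^{n+1}\longrightarrow L^{1/p},\quad (x_0,\ldots,x_n)\longmapsto \alpha_0x_0+\ldots+\alpha_nx_n,
$$
which satisfies $\lambda_X(x)^p=\varphi(x)$. Write $N_X(L)$ for its kernel and $V_X(L)$ for its image.
The $L$-valued points of $X$ are the lines in $N_X(L)$, and $i(X,L)=\dim_LN_X(L)$ is at most $n$.
This number can only grow when $L$ is enlarged.

\begin{proposition}
\label{separable}
If $L\subset L'$ is a separable extension, not necessarily algebraic, then $N_X(L')=N_X(L)\otimes_LL'$.
\end{proposition}

\begin{proof}
By MacLane's criterion, $L'$ and $L^{1/p}$ are linearly disjoint over $L$.
So the surjection $V_X(L)\otimes_LL'\to V_X(L')$ is bijective, and the assertion follows by counting dimensions.
\end{proof}

Dividing the equation by $a_0$, we assume from now on that $a_0=1$. Choose indeterminates $s_2,\ldots,s_n$, and set
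\begin{equation}
\label{generic element}
K=F(s_2,\ldots,s_n)\quad\text{and}\quad \xi=\alpha_1+s_2\alpha_2+\ldots+s_n\alpha_n.
\end{equation}

\begin{proposition}
\label{function field}
The scheme $X$ is integral, with function field $K(\xi)$. This is purely inseparable of degree $p$ over $K$,
and the generic point is given by the vector $(-\xi,1,s_2,\ldots,s_n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{separable}, the scheme $X$ has no points over purely transcendental extensions.
So $\varphi=T_0^p+(a_1T_1^p+\ldots+a_nT_n^p)$, viewed as a monic polynomial in $T_0$, has no root in $F(T_1,\ldots,T_n)$,
and is thus irreducible. For the same reason $\xi\notin K$. The remaining assertions are read off from the chart $T_1\neq 0$.
\end{proof}

Setting $E=F(X)$, we may now rewrite the Izhboldin dimension as
\begin{equation}
\label{izhboldin}
\Izh(X)=n-i_1(X)=\dim_EV_X(E)-1.
\end{equation}

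Let us call a non-zero vector $x\in N_X(L)$ \emph{regular} if the resulting morphism $\Spec(L)\to X$ factors over $\Reg(X)$.
Note that this refers to the local rings of $X$, and not to those of $X\otimes_FL$. For each $x\in L^{n+1}$ we put
$$
\omega_X(x)=\sum_{i=0}^nx_i^p\otimes da_i\in L\otimes_F\Omega^1_F.
$$
This expression is additive in $x$, and $\omega_X(ex)=e^p\omega_X(x)$ for scalars $e\in L$.
The following is a special case of Zariski's mixed Jacobian criterion:

\begin{proposition}
\label{jacobian}
A non-zero vector $x\in N_X(L)$ is regular if and only if $\omega_X(x)\neq 0$.
\end{proposition}

\begin{proof}
After rescaling, some coordinate is $x_j=1$. Let $R$ be the local ring of $\PP^n$ at the image point,
with maximal ideal $\maxid$ and residue field $\kappa\subset L$. Let $f\in\maxid$ be obtained from $\varphi$ by setting $T_j=1$.
The ring $R/(f)$ is regular if and only if $f\notin\maxid^2$.
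Since $\kappa$ is separable over the prime field, the map
$$
\maxid/\maxid^2\longrightarrow\kappa\otimes_R\Omega^1_R=(\kappa\otimes_F\Omega^1_F)\oplus\bigoplus_{i\neq j}\kappa\, dT_i
$$
is injective (\cite{Matsumura}, Theorems 25.2 and 26.9). It sends the class of $f$ to $\sum x_i^p\otimes da_i$,
because $d(T_i^p)=0$. Extending scalars from $\kappa$ to $L$ does not affect whether this vector vanishes.
\end{proof}

Non-regular solutions do occur. Suppose $p\geq 3$, let $a\in F$ be an element that is not a $p$-th power, and take
$\varphi=T_0^p+aT_1^p+a^2T_2^p$. Over $L=F(\alpha)$ with $\alpha^p=a$, the solutions correspond to the polynomials
$P=x_0+x_1T+x_2T^2$ with $P(\alpha)=0$, and we have $\omega_X(x)=P'(\alpha)^p\otimes da$.
So $(T-\alpha)^2$ gives a non-regular solution, whereas $T-\alpha$ gives a regular one.

Finally, an \emph{$F$-place} from a field $E$ to a field $L$ consists of a valuation ring $A$ of $E$ containing $F$,
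together with an $F$-homomorphism $A/\maxid_A\to L$.

\begin{lemma}
\label{place}
If $\Reg(X)$ has an $L$-valued point, then there is an $F$-place from $F(X)$ to $L$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $X$ at the image point, and $u_1,\ldots,u_d$ be a regular system of parameters.
Each $u_i$ defines a discrete valuation on the field of fractions of $R/(u_1,\ldots,u_{i-1})$,
whose residue field is the field of fractions of $R/(u_1,\ldots,u_i)$.
The composite valuation on $F(X)$ has the same residue field as $R$, and this field embeds into $L$.
\end{proof}

\section{Existence of regular points}
\label{Regular points}

We keep the hypersurface $X\subset\PP^n$ and its form $\varphi$.
In this section, $K$ denotes an arbitrary extension of $F$, and $K(\xi)$ is an extension with $\xi\notin K$ and $\xi^p\in K$.
Every vector $x\in K(\xi)^{n+1}$ has a unique expansion, and thus a derivative:
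\begin{equation}
\label{expansion}
x=\sum_{j=0}^{p-1}\xi^jv_j\quad\text{and}\quad x'=\sum_{j=1}^{p-1}j\xi^{j-1}v_j,\qquad v_j\in K^{n+1}.
\end{equation}
For $x\neq 0$, the largest $j$ with $v_j\neq 0$ is called the \emph{degree} of $x$.
Note that the $x_i^p$ and $\varphi(x')$ belong to $K$. Everything rests on the following identity:

\begin{lemma}
\label{identity}
For each $x\in N_X(K(\xi))$, we have
$$
\sum_{i=0}^nx_i^p\,da_i=-\varphi(x')\,d(\xi^p)
$$
in the vector space $\Omega^1_K$.
\end{lemma}

\begin{proof}
Write $b=\xi^p$, and let $v_{ji}\in K$ be the entries of $v_j$. Then $x_i^p=\sum_jb^jv_{ji}^p$.
Using $j^p=j$ in $\FF_p$, we get
$$
d(x_i^p)=\sum_jjb^{j-1}v_{ji}^p\,db=(x_i')^p\,db
$$
in $\Omega^1_K$. Now apply $d$ to the equation $\sum a_ix_i^p=0$, which holds in $K$.
\end{proof}

\begin{proposition}
\label{least degree}
Suppose that $X(K)$ is empty and $X(K(\xi))$ is non-empty. Then every non-zero vector $x\in N_X(K(\xi))$ of least degree is regular.
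\end{proposition}

\begin{proof}
Let $m$ be the degree of $x$. Since $X(K)$ is empty, we have $1\leq m\leq p-1$.
So $x'$ is a non-zero vector of degree $m-1$, and minimality gives $\varphi(x')\neq 0$.
Moreover $d(\xi^p)\neq 0$ in $\Omega^1_K$, because $\xi^p\notin K^p$.
By Lemma \ref{identity}, the vector $\sum x_i^p\otimes da_i\in K\otimes_F\Omega^1_F$ has non-zero image in $\Omega^1_K$.
It is therefore non-zero, and stays so in $K(\xi)\otimes_F\Omega^1_F$. Now Proposition \ref{jacobian} applies.
\end{proof}

This already gives our first main result:

\begin{theorem}
\label{regular points}
Let $X$ be an anisotropic quasilinear hypersurface over $F$. For each field extension $F\subset L$, the following are equivalent:
\begin{enumerate}
\item The scheme $X$ has an $L$-valued point.
\item The regular locus $\Reg(X)$ has an $L$-valued point.
\item There is an $F$-place from $F(X)$ to $L$.
\item We have $i(X,L)\geq i_1(X)$.
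\item Every proper $F$-scheme with an $F(X)$-valued point has an $L$-valued point.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i)$\Rightarrow$(ii) we may assume that $L$ is finitely generated over $F$. Then there is a chain
$F=L_0\subset L_1\subset\ldots\subset L_r=L$ in which every step is either separable, or purely inseparable of degree $p$.
Let $j\geq 1$ be the first index for which $X(L_j)$ is non-empty.
By Proposition \ref{separable}, the step $L_{j-1}\subset L_j$ is not separable.
So Proposition \ref{least degree} applies with $K=L_{j-1}$, and yields a point of $\Reg(X)$ with values in $L_j\subset L$.

The implication (ii)$\Rightarrow$(iii) is Lemma \ref{place}. Now suppose (iii), and let $A\subset F(X)$ be the valuation ring of the place.
Then (v) follows from the valuative criterion for properness.
To see (iv), consider the submodule $N=N_X(F(X))\cap A^{n+1}$. The quotient $A^{n+1}/N$ is finitely generated and torsion-free, hence free.
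So $N$ is a direct summand of rank $i_1(X)$, and $N\otimes_AL$ is a subspace of $L^{n+1}$ of the same dimension.
It is spanned by zeros of $\varphi$, and therefore lies in $N_X(L)$.

Finally, (iv) implies (i) because $i_1(X)\geq 1$, and (v) implies (i) because $X$ is proper.
\end{proof}

\begin{corollary}
\label{transitive}
Let $Z$ be an integral $F$-scheme of finite type and $Z'$ be a proper $F$-scheme.
If there are rational maps $Z\dashra X$ and $X\dashra Z'$, then there is a rational map $Z\dashra Z'$.
\end{corollary}

\begin{proof}
Use the implication (i)$\Rightarrow$(v) with $L=F(Z)$.
\end{proof}

\section{Derivatives of rational maps}
\label{Derivatives}

Now let $Y\subset\PP^m$ be a second anisotropic quasilinear hypersurface, with form $\psi=b_0T_0^p+\ldots+b_mT_m^p$.
We return to the notation \eqref{generic element}, and write
$$
E=F(X)=K(\xi)\quad\text{and}\quad x=(-\xi,1,s_2,\ldots,s_n).
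$$
The rational maps $X\dashra Y$ correspond to the lines in $N_Y(E)$. With the derivative from \eqref{expansion}, we attach to each $y\in N_Y(E)$
the scalar
$$
c(y)=-\lambda_Y(y')\in E^{1/p}.
$$
It turns out that this single scalar governs all derivatives of $y$. In what follows, derivations act on vectors entry by entry.

\begin{proposition}
\label{derivative}
For each $y\in N_Y(E)$, the following hold:
\begin{enumerate}
\item We have $\omega_Y(y)=c(y)^p\,\omega_X(x)$.
\item For every extension $E\subset L$ and every $F$-derivation $D:E\to L$, we have $\lambda_Y(Dy)=c(y)\,\lambda_X(Dx)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides of (i) lie in $K\otimes_F\Omega^1_F$. This injects into $\Omega^1_K$, because $K$ is purely transcendental over $F$.
Since $a_0=1$, the image of $\omega_X(x)$ is
$$
da_1+s_2^p\,da_2+\ldots+s_n^p\,da_n=d(\xi^p).
$$
Moreover $c(y)^p=-\psi(y')$. So (i) follows from Lemma \ref{identity}, applied to $Y$.

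For (ii), write $E=K[T]/(T^p-\xi^p)$. The polynomial $T^p-\xi^p$ is annihilated by $\partial/\partial T$ and by the $\partial/\partial s_i$.
Hence these induce $F$-derivations $D_1,D_2,\ldots,D_n$ of $E$ that are dual to the generators $\xi,s_2,\ldots,s_n$.
Every $D$ is an $L$-linear combination of them, so it suffices to treat $D=D_i$.
For $i=1$ we have $D_1y=y'$ and $\lambda_X(D_1x)=-1$, and the formula holds by the definition of $c(y)$.

Now suppose $i\geq 2$. Then $\lambda_X(D_ix)=\alpha_i$. Expand $y=\sum\xi^jw_j$ with $w_j\in K^{m+1}$,
such that $D_iy=\sum\xi^j\,\partial w_j/\partial s_i$. The equation
$$
\sum_j\xi^j\lambda_Y(w_j)=0
$$
holds in the rational function field $F^{1/p}(s_2,\ldots,s_n)$. We apply to it the partial derivative with respect to $s_i$ of \emph{this} field.
It annihilates the coefficients of $\lambda_Y$ and, in contrast to $D_i$, sends $\xi$ to $\alpha_i$. The result is
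$\alpha_i\lambda_Y(y')+\lambda_Y(D_iy)=0$, as desired.
\end{proof}

\begin{corollary}
\label{inequality}
If there is a rational map $X\dashra Y$, then $\Izh(X)\leq\Izh(Y)$.
\end{corollary}

\begin{proof}
By Theorem \ref{regular points} there is a regular vector $y\in N_Y(E)$.
Propositions \ref{jacobian} and \ref{derivative}(i) show that $c=c(y)$ is non-zero.
The elements $\lambda_X(D_ix)$ are $-1,\alpha_2,\ldots,\alpha_n$. They span $V_X(E)$, because $\alpha_1=\xi-\sum_{i\geq 2} s_i\alpha_i$.
So Proposition \ref{derivative}(ii) gives $c\,V_X(E)\subset V_Y(E)$. Using Theorem \ref{regular points} once more, we obtain
$$
\dim_EV_X(E)\leq\dim_EV_Y(E)=m+1-i(Y,E)\leq m+1-i_1(Y).
$$
In view of \eqref{izhboldin}, this is the assertion.
\end{proof}

Inclusions like $c\,V_X(E)\subset V_Y(E)$ appear, in the language of subforms, in Scully's work \cite{Scully 2016a}, \cite{Scully 2016b}.
Interpreting the inclusion as a tangent map has the following further consequence:

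\begin{proposition}
\label{recover}
Suppose $i_1(X)=1$. Let $E\subset L$ be a finitely generated separable extension, and $y\in N_Y(L)$ be a regular vector.
Then the residue field $M\subset L$ of the resulting point of $Y$ contains $E$.
\end{proposition}

\begin{proof}
Rescale $y$ so that one of its entries is $1$. Then $M$ is generated over $F$ by the entries of $y$.
The composite field $ME\subset L$ is again separable over $E$, so we may assume $L=ME$.
By Proposition \ref{separable} we have $N_X(L)=Lx$, and we can write $y=\sum e_ky_k$ with $e_k\in L$ and $y_k\in N_Y(E)$.
Set $c=\sum e_kc(y_k)$. Proposition \ref{derivative}(i) gives
$$
\omega_Y(y)=\sum e_k^p\,\omega_Y(y_k)=c^p\,\omega_X(x),
$$
and since $y$ is regular, we infer $c\neq 0$.

Let $D:L\to L$ be an $M$-derivation. Then $Dy=0$. From $\lambda_Y(y_k)=0$ and Proposition \ref{derivative}(ii) we get
$$
0=\lambda_Y(Dy)=\sum e_k\lambda_Y(Dy_k)=c\,\lambda_X(Dx).
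$$
Thus $Dx$ lies in $N_X(L)=Lx$. One entry of $x$ equals $1$, which forces $Dx=0$.
So $D$ vanishes on both $E$ and $M$, and therefore $D=0$.

It follows that the finitely generated extension $M\subset L$ is separable algebraic (\cite{Lang}, Chapter VIII, Proposition 5.2).
By Proposition \ref{separable}, the line $N_X(L)=Lx$ is spanned by a vector with entries in $M$.
Using again that one entry of $x$ equals $1$, we conclude $x\in M^{n+1}$. The entries of $x$ generate $E$, hence $E\subset M$.
\end{proof}

In particular, for $i_1(X)=1$ every rational map $X\dashra\Reg(Y)$ is birational onto its image.

\section{Birational classification}
\label{Classification}

Let $X\subset\PP^n$ be an anisotropic quasilinear hypersurface, and $r=i_1(X)$.
A \emph{minimal section} $X_0\subset X$ is the intersection with any linear subspace of $\PP^n$ of codimension $r-1$.
Since $r\leq n$, this is an anisotropic quasilinear hypersurface, and its dimension is $\Izh(X)$.
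The following ruledness result is due to Totaro for $p=2$ (\cite{Totaro}, Theorem 6.4) and to Scully in general \cite{Scully 2013}.
We include the short proof that is now available.

\begin{proposition}
\label{ruled}
We have $i_1(X_0)=1$, and $X$ is birational to $X_0\times\PP^{r-1}$.
\end{proposition}

\begin{proof}
Write $E=F(X)$ and $E_0=F(X_0)$. The $r$-dimensional space $N_X(E)$ meets every subspace of codimension $r-1$ non-trivially,
so there is a rational map $f:X\dashra X_0$. Applying Corollary \ref{inequality} to $f$ and to the inclusion $X_0\subset X$, we get
$\Izh(X_0)=\Izh(X)=\dim(X_0)$. This means $i_1(X_0)=1$.

Let $Z\subset X_0$ be the closure of the image of $f$, with the reduced structure. By Corollary \ref{transitive} there is a rational map $X_0\dashra Z$.
Since $i_1(X_0)=1$, the identity is the only rational map $X_0\dashra X_0$. Hence $Z=X_0$, and $f$ induces an inclusion $E_0\subset E$
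of transcendence degree $r-1$.

Theorem \ref{regular points} gives $i(X,E_0)\geq r$. So $N_X(E)$ has a basis $v_1,\ldots,v_r$ with entries in $E_0$.
Write the generic point of $X$ as $\sum e_kv_k$ with $e_k\in E$, and say $e_1\neq 0$.
Then $E$ is generated over $E_0$ by the $r-1$ ratios $e_k/e_1$, $k\geq 2$. These must be algebraically independent.
\end{proof}

Let $Y$ be another anisotropic quasilinear hypersurface, with a minimal section $Y_0$.
We can now prove the Karpenko--Merkurjev Theorem in a sharpened form:

\begin{theorem}
\label{embedding}
The following are equivalent:
\begin{enumerate}
\item There is a rational map $X\dashra Y$.
\item The scheme $X_0$ is birational to an integral closed subscheme of $Y_0$.
\end{enumerate}
If these conditions hold, then $\Izh(X)\leq\Izh(Y)$, with equality if and only if there is a rational map $Y\dashra X$.
\end{theorem}

\begin{proof}
By Proposition \ref{ruled} there are dominant rational maps $X\dashra X_0$ and $Y\dashra Y_0$. The first shows that (ii) implies (i).
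Conversely, suppose (i). Applying Corollary \ref{transitive} twice to the chain
$$
X_0\subset X\dashra Y\dashra Y_0,
$$
we see that $Y_0$ has a point with values in $F(X_0)$. By Theorem \ref{regular points}, so has $\Reg(Y_0)$.
Since $i_1(X_0)=1$, Proposition \ref{recover} shows that the residue field of such a point is all of $F(X_0)$. This gives (ii).

The inequality is Corollary \ref{inequality}, and it is an equality if there is also a rational map $Y\dashra X$.
Conversely, if equality holds, the closed subscheme in (ii) has the same dimension as $Y_0$.
Then $X_0$ and $Y_0$ are birational, and we obtain a rational map $Y\dashra Y_0\dashra X_0\subset X$.
\end{proof}

The solution of the Zariski problem follows, together with a criterion for the existence of dominant maps:

\begin{theorem}
\label{classification}
The following are equivalent:
\begin{enumerate}
\item There are rational maps $X\dashra Y$ and $Y\dashra X$.
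\item The minimal sections $X_0$ and $Y_0$ are birational.
\item The schemes $X$ and $Y$ are stably birational.
\end{enumerate}
Moreover, $X$ and $Y$ are birational if and only if these conditions hold and $\dim(X)=\dim(Y)$.
There is a dominant rational map $X\dashra Y$ if and only if these conditions hold and $\dim(X)\geq\dim(Y)$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{embedding}, and (ii)$\Rightarrow$(iii) from Proposition \ref{ruled}.
If (iii) holds, then $Y$ has a point over a purely transcendental extension of $F(X)$, hence over $F(X)$ by Proposition \ref{separable}.
By symmetry we get (i).

Under these conditions, $X$ and $Y$ are birational to $X_0\times\PP^u$ and $X_0\times\PP^v$, respectively, where $u-v=\dim(X)-\dim(Y)$.
So there is a birational map if the dimensions agree, and a dominant rational map if $\dim(X)\geq\dim(Y)$.

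It remains to check that a dominant rational map $X\dashra Y$ forces (i).
Such a map is a point of $\Reg(Y)$ with values in $F(X)$ and residue field $F(Y)$.
The field $F(X)$ is purely transcendental over $F(X_0)$. So Proposition \ref{recover}, applied to $X_0$, gives $F(X_0)\subset F(Y)$.
This is a rational map $Y\dashra X_0\subset X$.
\end{proof}

\medskip
We finish with two applications and an example. The first concerns degenerations, and the generic fibers
may well be smooth hypersurfaces in characteristic zero.

\begin{corollary}
Let $R$ be a discrete valuation ring with residue field $F$. Let $\mathscr{X}$ and $\mathscr{Y}$ be integral proper flat $R$-schemes
whose closed fibers $X$ and $Y$ are anisotropic quasilinear hypersurfaces of the same dimension.
If there are rational maps in both directions between the generic fibers, then $X$ and $Y$ are birational.
\end{corollary}

\begin{proof}
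The closed fiber $X$ is integral, so the local ring of $\mathscr{X}$ at its generic point is a discrete valuation ring with residue field $F(X)$.
Since $\mathscr{Y}$ is proper, the given rational map is defined there and induces $X\dashra Y$.
By symmetry, Theorem \ref{classification} applies.
\end{proof}

Next, let $t_1,\ldots,t_d\in F$ be $p$-independent, with $d\geq 1$. Consider the quasilinear hypersurface $X$ whose coefficients are
$t_d$ and the monomials $t_1^{e_1}\cdots t_{d-1}^{e_{d-1}}$ with $0\leq e_i\leq p-1$. It is anisotropic of dimension $p^{d-1}-1$.
Its function field is a generic splitting field, in the strong sense of places, for a symbol in Milnor $K$-theory:

\begin{corollary}
For each extension $F\subset L$, the symbol $\{t_1,\ldots,t_d\}$ vanishes in $K^M_d(L)/p$ if and only if there is an $F$-place from $F(X)$ to $L$.
\end{corollary}

\begin{proof}
By the Bloch--Kato--Gabber Theorem, the map $\operatorname{dlog}:K^M_d(L)/p\to\Omega^d_L$ is injective (\cite{BK}, Theorem 2.1).
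So the symbol vanishes if and only if $t_1,\ldots,t_d$ are $p$-dependent in $L$.
This means that either the above monomials are linearly dependent over $L^p$, or $t_d$ lies in their span.
In other words, $X(L)$ is non-empty. Now use Theorem \ref{regular points}.
\end{proof}

Finally, Theorem \ref{regular points} does not extend to additive forms of degree $q=p^2$.
Over the rational function field $F=\FF_p(a,b)$, consider the plane curve $C$ given by
$$
T_0^q+aT_1^q+b^pT_2^q=0.
$$
It has no rational point, because $1,a,b^p$ are linearly independent over $F^q$.
It is integral, because the polynomial is linear in $a$ with coprime coefficients.
Over $L=F(b^{1/p})$ it has the point $(-b^{1/p}:0:1)$. On the other hand,
$$
a=\left(-\frac{T_0^p+bT_2^p}{T_1^p}\right)^p
$$
is a $p$-th power in $F(C)$ but not in $L$. So there is no $F$-place from $F(C)$ to $L$, and every $L$-valued point of $C$ lies in the singular locus.

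\end{document}
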